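\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{{\mathbb S^{d-1}}}
\newcommand{\D}{\mathsf D}
\newcommand{\LL}{\mathsf L}
\newcommand{\p}{\mathsf p}
\newcommand{\HH}{\mathrm H_\omega}
\newcommand{\kFS}{\kappa_{\rm FS}}
\newcommand{\isph}[1]{\int_{\Sph}#1\,d\omega}

\title{Symmetry in weighted logarithmic Sobolev inequalities:\\ a short proof using great circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent J.~Dolbeault and A.~Zuniga determined the power weights for which the optimal functions of the \emph{weighted logarithmic Sobolev inequality} on $\R^d$ are radial. We give a short, self-contained proof of their theorem, which covers existence, symmetry breaking, and all equality cases up to and including the Felli--Schneider curve. The angular estimate that decides symmetry is obtained in all dimensions at once, by averaging Wirtinger's inequality over great circles. A single integration by parts against a cut-off function then identifies the optimal functions. No flow, no trace free tensor and no pointwise decay estimate is needed.
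\end{abstract}

\section{Introduction and main results}\label{Sec:Intro}

The optimal functions of the Euclidean \emph{logarithmic Sobolev inequality} are the Gaussians, with an arbitrary centre~\cite{Gross,Carlen}. Power weights destroy translation invariance and preserve rotation invariance. An optimal function may then either be radial (\emph{symmetry}) or not (\emph{symmetry breaking}). This alternative was settled by J.~Dolbeault and A.~Zuniga in~\cite{DZ}. The purpose of this paper is to give a simpler proof of their result.

\medskip Let $d\ge2$ and assume that
\begin{equation}\label{Range}
\gamma-2<\beta<\frac{d-2}d\,\gamma\,,
\end{equation}
which implies $\gamma<d$. In terms of
\[
\alpha:=1+\frac{\beta-\gamma}2\quad\mbox{and}\quad n:=\frac{d-\gamma}\alpha\,,
\]
Condition~\eqref{Range} means that $\alpha>0$ and $n>d$. We write $\|f\|_{2,\gamma}^2:=\int_{\R^d}f^2\,|x|^{-\gamma}\,dx$ and denote by $\mathrm H^1_{\beta,\gamma}(\R^d)$ the space of real functions $f\in\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$ for which $\|f\|_{2,\gamma}$ and $\|\nabla f\|_{2,\beta}$ are finite. Let $\mathscr C_{\beta,\gamma}$ be the smallest constant such that
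\begin{equation}\label{WLS}\tag{WLS}
\int_{\R^d}\frac{f^2}{\|f\|_{2,\gamma}^2}\,\log\left(\frac{f^2}{\|f\|_{2,\gamma}^2}\right)|x|^{-\gamma}\,dx\le\mathscr C_{\beta,\gamma}+\frac n2\,\log\left(\frac{\|\nabla f\|_{2,\beta}^2}{\|f\|_{2,\gamma}^2}\right)
\end{equation}
for all $f\in\mathrm H^1_{\beta,\gamma}(\R^d)\setminus\{0\}$. The radial candidate for optimality and the corresponding constant are
\[
f_\star(x):=e^{-\frac14\,|x|^{2\alpha}}\quad\mbox{and}\quad\mathscr C_{\beta,\gamma}^\star:=\log\left(\frac{\left(\frac2{n\,e}\right)^{n/2}\,\Gamma(d/2)}{\alpha^{n-1}\,\pi^{d/2}\,\Gamma(n/2)}\right).
\]
The \emph{Felli--Schneider curve} is given by
\[
\beta_{\rm FS}(\gamma):=d-2-\sqrt{(d-\gamma)^2-4\,(d-1)}\,,
\]
with the convention that $\beta_{\rm FS}(\gamma)=+\infty$ if the square root is not real.

\begin{theorem}[Dolbeault and Zuniga]\label{Thm:Main}
Let $d\ge2$ and assume~\eqref{Range}. Then $\mathscr C_{\beta,\gamma}^\star\le\mathscr C_{\beta,\gamma}<+\infty$ and~\eqref{WLS} has an optimal function in $\mathrm H^1_{\beta,\gamma}(\R^d)\setminus\{0\}$. Exactly one of the following cases occurs.
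\begin{itemize}
\item[\rm(i)] \emph{Symmetry breaking:} $\gamma<0$ and $\beta>\beta_{\rm FS}(\gamma)$. Then $\mathscr C_{\beta,\gamma}>\mathscr C_{\beta,\gamma}^\star$ and no optimal function is radial.
\item[\rm(ii)] \emph{Symmetry:} $\beta\le\beta_{\rm FS}(\gamma)$. Then $\mathscr C_{\beta,\gamma}=\mathscr C_{\beta,\gamma}^\star$ and the optimal functions are exactly the functions $c\,f_\star(\lambda\,\cdot)$ with $c\in\R\setminus\{0\}$ and $\lambda>0$.
\end{itemize}
\end{theorem}

\noindent In the preprint~\cite{DZ}, the inequalities between $\mathscr C_{\beta,\gamma}$ and $\mathscr C_{\beta,\gamma}^\star$ are printed in the opposite direction. Testing~\eqref{WLS} with $f_\star$ shows that they have to be read as above.

\medskip Following~\cite{DEL,DZ}, we change variables so that $n$ acts as a dimension. In spherical coordinates $(r,\omega)\in(0,+\infty)\times\Sph$, with $'=\partial_r$, let
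\[
\kappa:=\frac1{\alpha^2}\,,\quad d\mu:=r^{n-1}\,dr\,d\omega\,,\quad\D g:=\Big(g',\frac{\sqrt\kappa}r\,\nabla_\omega g\Big)\,,\quad\LL g:=g''+\frac{n-1}r\,g'+\frac\kappa{r^2}\,\Delta_\omega g\,.
\]
We denote by $\|\cdot\|$ the norm of $\mathrm L^2(\R^d,d\mu)$, and by $\mathcal H$ the space of functions $g\in\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$ such that $\|g\|$ and $\|\D g\|$ are finite. If $f(x)=\sqrt\alpha\,g(|x|^{\alpha-1}x)$, then $\|f\|_{2,\gamma}=\|g\|$ and $\|\nabla f\|_{2,\beta}=\alpha\,\|\D g\|$. Hence~\eqref{WLS} is equivalent to
\begin{equation}\label{WLSn}\tag{WLS$_n$}
\int g^2\log g^2\,d\mu\le\mathscr K_\kappa+\frac n2\,\log\|\D g\|^2\quad\forall\,g\in\mathcal H\mbox{ such that }\|g\|=1\,,
\end{equation}
with optimal constant $\mathscr K_\kappa=\mathscr C_{\beta,\gamma}+(n-1)\log\alpha$. The function $f_\star$ corresponds to the normalized Gaussian
\[
g_\star:=c_{n,d}\,e^{-r^2/4}\,,\quad c_{n,d}^2:=\frac{\Gamma(d/2)}{2^{n/2}\,\pi^{d/2}\,\Gamma(n/2)}\,.
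\]
Since $\int r^2g_\star^2\,d\mu=n$ and $\|\D g_\star\|^2=n/4$, testing with $g_\star$ gives
\[
\mathscr K_\kappa\ge\mathscr K^\star:=\log c_{n,d}^2-\frac n2\,\log\frac{n\,e}4=\mathscr C_{\beta,\gamma}^\star+(n-1)\log\alpha\,.
\]
The threshold becomes
\[
\kFS:=\frac{n-1}{d-1}>1\,.
\]
Indeed, $d-2-\beta=(n-2)\,\alpha$ is positive and $4\,(n-1)\,\alpha^2=(d-\gamma)^2-(d-2-\beta)^2$, so that $\beta>\beta_{\rm FS}(\gamma)$ if and only if $(n-1)\,\alpha^2>d-1$, that is, $\kappa<\kFS$. This forces $\gamma<0$, because $\gamma\ge0$ gives $(n-1)\,\alpha^2\le d^2\,(n-1)/n^2<d-1$. Thus Case~(i) is $\kappa<\kFS$ and Case~(ii) is $\kappa\ge\kFS$.

The Euler--Lagrange equation of~\eqref{WLSn}, suitably normalized, is $-\,\LL g=g\log g$. By a \emph{positive solution} we mean a function $g\in\mathcal H$, smooth and positive on $\R^d\setminus\{0\}$, such that
\begin{equation}\label{EL}
\int\D g\cdot\D\varphi\,d\mu=\int\varphi\,g\log g\,d\mu\quad\mbox{for all $\varphi\in\mathcal H$ with bounded support.}
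\end{equation}
As in~\cite{DZ}, symmetry comes with a \emph{rigidity} result.

\begin{proposition}\label{Prop:Rigidity}
If $n>d\ge2$ and $\kappa\ge\kFS$, the only positive solution of~\eqref{EL} is $e^{n/2-r^2/4}$.
\end{proposition}

We now describe earlier work and what we take from it. The threshold was found for Caffarelli--Kohn--Nirenberg inequalities by V.~Felli and M.~Schneider~\cite{FS}, through linear instability. Symmetry up to the threshold was proved in~\cite{DEL,DELM} by applying the \emph{carr\'e du champ} method of D.~Bakry and M.~\'Emery~\cite{BE} to the Euler--Lagrange equation, in the tradition of~\cite{GS}; see~\cite{Rothaus} for a logarithmic case on compact manifolds. Identity~\eqref{Bochner} below and the idea of integrating it on each sphere come from~\cite{DEL}. The proof of Theorem~\ref{Thm:Main} in~\cite{DZ}, which is the closest to ours, uses the same identity along a Fokker--Planck flow. For recent versions of the method, see~\cite{BD,Pagliarin}. A different route to symmetry is rearrangement, based on the weighted isoperimetric inequality of S.~Fan, G.-D.~Li and J.~Zhang~\cite{FLZ} (they attribute the planar case to I.~McGillivray). That inequality is stronger, but its proof requires geometric measure theory, a reduction to radial graphs and a Bochner argument of its own.

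The proofs by the \emph{carr\'e du champ} method have two laborious steps, and we shorten both.
\begin{itemize}
\item[$\rhd$] \emph{The estimate on the sphere.} For $d\ge3$, it is obtained in~\cite{DZ}, and likewise in~\cite{DEL,DELM,BD}, from integral identities for two trace free tensors, an elimination and the sign of a discriminant. The case $d=2$ is treated separately, by a short computation on the circle which goes back to~\cite{EY}. Our main observation is that this short computation suffices in every dimension: one averages it over great circles (Lemma~\ref{Lem:Circles}). The resulting inequality is the known integrated Bakry--\'Emery criterion on the sphere, and averaging over geodesics is a classical device (see for instance~\cite{Croke}), but we have not seen the one deduced from the other.
\item[$\rhd$] \emph{The integrations by parts on $\R^d$.} They rest on pointwise asymptotics at the origin and at infinity in~\cite{DEL,DELM}, and on an approximation of the flow by Hermite functions in~\cite{DZ}. We use a compactly supported cut-off, as in the $P$-function method of~\cite{CFP,CP}. The error involves only first derivatives. It vanishes at infinity because $g\in\mathcal H$, and at the origin by an energy estimate valid for all $n>2$ (Lemma~\ref{Lem:Origin}). The equality cases come out of the same argument.
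\end{itemize}
For existence we keep the substitution and the logarithmic confinement of~\cite{DZ}, but need neither Caffarelli--Kohn--Nirenberg inequalities nor the Brezis--Lieb lemma. For symmetry breaking, one explicit test function replaces the eigenvalue problem. We use without proof only textbook facts (the Hardy, Gagliardo--Nirenberg and Poincar\'e--Wirtinger inequalities, Rellich's theorem, interior elliptic regularity, Bochner's formula on $\Sph$) and the strong maximum principle of~\cite{Vazquez}.

\medskip Sections~\ref{Sec:Existence} and~\ref{Sec:EL} deal with optimal functions and their equation, Section~\ref{Sec:Instability} with symmetry breaking, and Section~\ref{Sec:Symmetry} with Proposition~\ref{Prop:Rigidity} and the conclusion of the proof.

\section{Existence, instability and rigidity}\label{Sec:Proofs}

Throughout, $n>d\ge2$ and $\kappa>0$. We denote by $B_R$ the centred ball of radius $R$, and by $C$ a constant which may change from line to line.

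\subsection{The inequality and its optimal functions}\label{Sec:Existence}

For $g\in\mathcal H$ with $\|g\|=1$, let
\[
\mathcal J[g]:=2\,\|\D g\|^2-\int g^2\log g^2\,d\mu\,.
\]
With $g_\lambda:=\lambda^{n/2}g(\lambda\,\cdot)$, we have $\mathcal J[g_\lambda]=2\,\lambda^2\,\|\D g\|^2-n\log\lambda-\int g^2\log g^2\,d\mu$, which is minimal when $\|\D g_\lambda\|^2=n/4$. Therefore $\inf\mathcal J=\frac n2\log\frac{4\,e}n-\mathscr K_\kappa$, and the optimal functions of~\eqref{WLSn} are exactly the dilations of the minimizers of $\mathcal J$.

\begin{lemma}\label{Lem:Existence}
The functional $\mathcal J$ is bounded from below and has a minimizer.
\end{lemma}

\begin{proof}
Let $g\in\mathcal H$, $k:=n-d>0$ and $h:=r^{k/2}g$, so that $h^2\,dx=g^2\,d\mu$. Since $n>2$, Hardy's inequality on each ray gives $\|g/r\|\le\frac2{n-2}\,\|g'\|$. Hence $h\in\mathrm H^1(\R^d)$ and $\int|\nabla h|^2\,dx\le C\,\|\D g\|^2$. With $q:=2+2/d$, the Gagliardo--Nirenberg and Cauchy--Schwarz inequalities yield
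\begin{equation}\label{GN}
\int\Big(|h|^q+\frac{h^2}r\Big)\,dx\le C\,\|\D g\|\,\big(\|g\|^{q-1}+\|g\|\big)\,.
\end{equation}
If $\|g\|=1$, we write $\mathcal J[g]=2\,\|\D g\|^2+\mathcal E_--\mathcal E_+$ with $\log_\pm:=\max\{\pm\log,0\}$ and
\[
\mathcal E_\pm:=\int h^2\left(\log_\pm h^2+k\,\log_\mp r\right)dx\ge0\,.
\]
The integrand of $\mathcal E_+$ is at most $C\,(|h|^q+h^2/r)$, so $\mathcal E_+\le C\,\|\D g\|$. Thus $\mathcal J$ is bounded from below, and both $\|\D g_j\|$ and $\mathcal E_-$ are bounded along a minimizing sequence $(g_j)$.

In particular $\int_{r>R}h_j^2\,dx\le C/\log R$ for $R>1$. By Rellich's theorem, a subsequence of $(g_j)$ converges to some $g$ in $\mathrm L^2(d\mu)$, almost everywhere, and weakly in $\mathcal H$. By~\eqref{GN} applied to $g_j-g$, we have $h_j\to h$ in $\mathrm L^q(dx)$ and in $\mathrm L^2(dx/r)$, so $\mathcal E_+$ passes to the limit by dominated convergence. The terms $\|\D g\|^2$ and $\mathcal E_-$ are lower semicontinuous, the latter by Fatou's lemma. Hence $g$ is a minimizer.
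\end{proof}

On $B_R$ we have $r^{k/2}\,\big|g\log|g|\big|\le C\,(1+|h|^{q/2}+|h|/r)$, so that~\eqref{GN} also gives
\begin{equation}\label{L2}
g\log|g|\in\mathrm L^2(B_R,d\mu)\quad\forall\,g\in\mathcal H\,,\quad\forall\,R>0\,.
\end{equation}

\subsection{The Euler--Lagrange equation}\label{Sec:EL}

\begin{lemma}\label{Lem:EL}
Every nonnegative minimizer of $\mathcal J$ is a multiple of a positive solution of~\eqref{EL}.
\end{lemma}

\begin{proof}
Let $g\ge0$ be a minimizer and let $\varphi\in\mathcal H$ have bounded support. By~\eqref{L2} applied to $g+|\varphi|$, we can differentiate $t\mapsto\mathcal J\big[(g+t\,\varphi)/\|g+t\,\varphi\|\big]$ at $t=0$ under the integral sign. This gives the weak form of $-\,\LL g=g\log g+\ell\,g$ for some $\ell\in\R$. After replacing $g$ by $e^\ell g$, we obtain~\eqref{EL}.

Away from the origin, $\LL$ is elliptic with smooth coefficients. The function $s\mapsto s\log s$ is locally H\"older continuous and grows more slowly than $s^{1+\delta}$ for every $\delta>0$. Interior regularity therefore gives $g\in C^2(\R^d\setminus\{0\})$, and $g$ is smooth where it is positive.

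Positivity follows from~\cite[Theorem~1]{Vazquez}: \emph{let $z\ge0$ be a $C^2$ function on a domain, with $\Delta z\le b(z)$ on $\{0<z<s_0\}$, where $b$ is continuous and increasing on $[0,s_0]$, $b(0)=0$ and $\int_0^{s_0}(s\,b(s))^{-1/2}\,ds=+\infty$; then either $z\equiv0$ or $z>0$.} Here $z(x):=|x|^{-\beta/2}\,g(|x|^{\alpha-1}x)$ solves $\Delta z=V z-\alpha^2\,|x|^{\beta-\gamma}\,z\log z$ with $V$ smooth on $\R^d\setminus\{0\}$. The result applies on each annulus $\{1/R<|x|<R\}$ with $b(s)=C\,s\,|\log s|$ and $s_0=1/e$.
\end{proof}

\subsection{Linear instability of the Gaussian}\label{Sec:Instability}

\begin{lemma}\label{Lem:Instability}
If $\kappa<\kFS$, then $\mathscr K_\kappa>\mathscr K^\star$.
\end{lemma}

\begin{proof}
Since $\|\D g_\star\|^2=n/4$, we have to show that $g_\star$ does not minimize $\mathcal J$. Let $v:=c_\varepsilon\,e^{\varepsilon x_1}$, with $c_\varepsilon>0$ such that $\|v\,g_\star\|=1$. Using $\LL g_\star=(r^2/4-n/2)\,g_\star$, an integration by parts gives
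\[
\mathcal J[v\,g_\star]-\mathcal J[g_\star]=\int\big(2\,|\D v|^2-v^2\log v^2\big)\,g_\star^2\,d\mu=2\,\varepsilon^2\int\big(|\D x_1|^2-x_1^2\big)\,g_\star^2\,d\mu+o(\varepsilon^2)\,.
\]
As $|\D x_1|^2=\omega_1^2+\kappa\,(1-\omega_1^2)$, the last integral equals $\big(1+\kappa\,(d-1)-n\big)/d$, which is negative.
\end{proof}

\subsection{Symmetry by averaging over great circles}\label{Sec:Symmetry}

Proposition~\ref{Prop:Rigidity} rests on three lemmas. We denote by $\HH\p$ the Hessian of a function $\p$ on $\Sph$, and by $|\HH\p|$ its Hilbert--Schmidt norm.

\begin{lemma}\label{Lem:Circles}
For any $d\ge2$ and any smooth function $\p$ on $\Sph$,
\[
\isph{e^\p\,|\nabla_\omega\p|^2}\le\isph{e^\p\,|\HH\p|^2}\,.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth $2\pi$-periodic function and $y:=e^{\psi/2}$. Wirtinger's inequality for $\dot y$ and the identity $\int_0^{2\pi}e^\psi\,\dot\psi^2\,\ddot\psi\,d\theta=-\frac13\int_0^{2\pi}e^\psi\,\dot\psi^4\,d\theta$ give
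\[
\int_0^{2\pi}e^\psi\,\dot\psi^2\,d\theta=4\int_0^{2\pi}\dot y^2\,d\theta\le4\int_0^{2\pi}\ddot y^2\,d\theta=\int_0^{2\pi}e^\psi\,\Big(\ddot\psi^2-\frac{\dot\psi^4}{12}\Big)\,d\theta\le\int_0^{2\pi}e^\psi\,\ddot\psi^2\,d\theta\,.
\]
Apply this to $\psi(\theta)=\p(\omega\cos\theta+\tau\sin\theta)$, where $(\omega,\tau)$ is a uniformly distributed orthonormal pair in $\R^d$, and take expectations. For each $\theta$, the position and the velocity on this great circle have the same joint law as $(\omega,\tau)$. Since great circles are geodesics, we obtain
\[
\mathbb E\big[e^{\p(\omega)}\,(\tau\cdot\nabla_\omega\p)^2\big]\le\mathbb E\big[e^{\p(\omega)}\,\big(\tau\cdot(\HH\p)\,\tau\big)^2\big]\le\mathbb E\big[e^{\p(\omega)}\,|(\HH\p)\,\tau|^2\big]\,.
\]
Given $\omega$, the vector $\tau$ is uniform on the unit sphere of $\omega^\perp$. The means in $\tau$ of $(\tau\cdot\nabla_\omega\p)^2$ and $|(\HH\p)\,\tau|^2$ are therefore $|\nabla_\omega\p|^2/(d-1)$ and $|\HH\p|^2/(d-1)$.
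\end{proof}

In the next two lemmas, $\kappa\ge\kFS$ and $g$ is a positive solution of~\eqref{EL}. We define the \emph{relative pressure} $\p$ and the function $Q$ by
\[
\p:=\log g^2+\frac{r^2}2-n\quad\mbox{and}\quad Q:=\frac12\,|\D\p|^2\,.
\]
Our goal is to prove that $\p=0$. On $\R^d\setminus\{0\}$, the equation $-\,\LL g=g\log g$ reads
\begin{equation}\label{Pressure}
\LL\p+Q=r\,\p'-\p\,.
\end{equation}
The operator $\mathsf A:=\LL+\D\log g^2\cdot\D=\LL+\D\p\cdot\D-r\,\partial_r$ satisfies
\begin{equation}\label{IPP}
\int\varphi\,(\mathsf AQ)\,g^2\,d\mu=-\int\D\varphi\cdot\D Q\;g^2\,d\mu
\end{equation}
for any Lipschitz function $\varphi$ with compact support in $\R^d\setminus\{0\}$.

\begin{lemma}\label{Lem:Spheres}
On each sphere of radius $r>0$, we have
\[
\isph{(\mathsf AQ)\,g^2}\ge\isph{|(\D\p)'|^2\,g^2}\,.
\]
\end{lemma}

\begin{proof}
Since $\D(r\,\p'-\p)=r\,(\D\p)'$, applying $\D\p\cdot\D$ to~\eqref{Pressure} gives $\D\p\cdot\D\LL\p+\D\p\cdot\D Q=r\,Q'$, that is,
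\[
\mathsf AQ=\LL Q-\D\p\cdot\D\LL\p\,.
\]
Let $X:=\nabla_\omega\p/r$, so that $Q=\frac12\,\p'^2+\frac\kappa2\,|X|^2$ and $\nabla_\omega\p'/r=X'+X/r$. The definition of $\LL$ and Bochner's formula $\frac12\,\Delta_\omega|\nabla_\omega\p|^2-\nabla_\omega\p\cdot\nabla_\omega\Delta_\omega\p=|\HH\p|^2+(d-2)\,|\nabla_\omega\p|^2$ give
\begin{align*}
\tfrac12\,\LL(\p'^2)-\p'\,(\LL\p)'&=\p''^2+\kappa\,\Big|X'+\frac Xr\Big|^2+\frac{n-1}{r^2}\,\p'^2+\frac{2\,\kappa}{r^3}\,\p'\,\Delta_\omega\p\,,\\
\tfrac12\,\LL|X|^2-X\cdot\frac{\nabla_\omega\LL\p}r&=|X'|^2-\frac2r\,X\cdot X'-\frac{n-1}{r^2}\,|X|^2+\frac\kappa{r^4}\,\big(|\HH\p|^2+(d-2)\,|\nabla_\omega\p|^2\big)\,.
\end{align*}
Adding $\kappa$ times the second line to the first, we find
\begin{equation}\label{Bochner}
\mathsf AQ=\p''^2+2\,\kappa\,|X'|^2+\frac{\mathsf R}{r^4}
\end{equation}
with
\[
\mathsf R:=(n-1)\,(r\,\p')^2+2\,\kappa\,r\,\p'\,\Delta_\omega\p+\kappa^2\,|\HH\p|^2+\big((d-2)\,\kappa^2-(n-2)\,\kappa\big)\,|\nabla_\omega\p|^2\,.
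\]
By completing the square and using $(\Delta_\omega\p)^2\le(d-1)\,|\HH\p|^2$, we see that the first three terms of $\mathsf R$ add up to at least
\[
\kappa^2\,\Big(|\HH\p|^2-\frac{(\Delta_\omega\p)^2}{n-1}\Big)\ge\kappa^2\,\frac{n-d}{n-1}\,|\HH\p|^2\,.
\]
For fixed $r$, the weight $g^2$ is a constant multiple of $e^\p$, so Lemma~\ref{Lem:Circles} applies. Since $\frac{n-d}{n-1}+d-2=\frac{n-2}{\kFS}$, it yields
\[
\isph{\mathsf R\,g^2}\ge(n-2)\,\kappa\,\Big(\frac\kappa{\kFS}-1\Big)\isph{|\nabla_\omega\p|^2\,g^2}\ge0\,.
\]
The result follows from~\eqref{Bochner} and $|(\D\p)'|^2=\p''^2+\kappa\,|X'|^2$.
\end{proof}

The last lemma is an estimate of Hardy--Rellich type. We prove it with truncated weights, in the manner of~\cite{Agmon}.

\begin{lemma}\label{Lem:Origin}
As $\varepsilon\to0$, we have $\int_{B_\varepsilon}|\D g|^2\,d\mu=o(\varepsilon^2)$.
\end{lemma}

\begin{proof}
By~\eqref{L2}, $F:=g\log g$ belongs to $\mathrm L^2(B_1,d\mu)$. We write $g=\bar g+w$, where $\bar g(r)$ is the mean of $g(r,\cdot)$ on $\Sph$. Testing~\eqref{EL} with radial approximations of the indicator function of $B_r$ gives $|\Sph|\,r^{n-1}\,\bar g'(r)=-\int_{B_r}F\,d\mu$. By the Cauchy--Schwarz inequality,
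\[
\int_{B_\varepsilon}|\D\bar g|^2\,d\mu\le\int_0^\varepsilon\frac rn\,\Big(\int_{B_r}F^2\,d\mu\Big)\,dr=o(\varepsilon^2)\,.
\]
For $j\ge1$, let $\zeta:=\min\{(1/r-1)_+,j\}$, so that $\zeta\le1/r$ and $|\zeta'|\le(\zeta+1)/r$. Set $Z:=\|\zeta\,w/r\|$. By Hardy's inequality, $Z$ is finite and $\|\zeta'\,w\|\le Z+C$, with $C$ independent of $j$. Since $w$ has zero mean on spheres, the Poincar\'e inequality on $\Sph$ gives $\|\D(\zeta\,w)\|^2\ge\kappa\,(d-1)\,Z^2$, and $\bar g$ does not contribute when~\eqref{EL} is tested with $\zeta^2w$. Hence
\[
(n-1)\,Z^2\le\|\D(\zeta\,w)\|^2=\|\zeta'\,w\|^2+\int F\,\zeta^2\,w\,d\mu\le(Z+C)^2+C\,Z\,.
\]
As $n-1>1$, this bounds $Z$, then $\|\D(\zeta\,w)\|$, and finally $\|\zeta\,\D w\|$, uniformly in $j$. Letting $j\to+\infty$ gives $\int_{B_{1/2}}r^{-2}\,|\D w|^2\,d\mu<+\infty$, so that $\int_{B_\varepsilon}|\D w|^2\,d\mu=o(\varepsilon^2)$.
\end{proof}

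\begin{proof}[Proof of Proposition~\ref{Prop:Rigidity}]
Let $g$ be a positive solution and let $\varepsilon>0$ be small. Choose a radial Lipschitz function $\eta$, equal to $1$ for $2\,\varepsilon\le r\le1/\varepsilon$, vanishing for $r\le\varepsilon$ and for $r\ge2/\varepsilon$, and such that $|\eta'|\le2/r$. By Lemma~\ref{Lem:Spheres} and~\eqref{IPP},
\[
\|\eta\,g\,(\D\p)'\|^2\le\int\eta^2\,(\mathsf AQ)\,g^2\,d\mu=-\,2\int\eta\,\eta'\,\D\p\cdot(\D\p)'\,g^2\,d\mu\le2\,\|\eta\,g\,(\D\p)'\|\,\|\eta'\,g\,\D\p\|\,.
\]
Since $g\,|\D\p|\le2\,|\D g|+r\,g$, we deduce that
\[
\|\eta\,g\,(\D\p)'\|^2\le C\int_{\{\varepsilon<r<2\varepsilon\}\cup\{r>1/\varepsilon\}}\Big(\frac{|\D g|^2}{r^2}+g^2\Big)\,d\mu\,.
\]
The right-hand side tends to $0$ with $\varepsilon$, by Lemma~\ref{Lem:Origin} and because $g\in\mathcal H$. Hence $(\D\p)'=0$, that is, $\p''=0$ and $(\nabla_\omega\p/r)'=0$. This means that $\p=c+r\,\phi(\omega)$ for a constant $c$ and a smooth function $\phi$. Separating the powers of $r$ in~\eqref{Pressure} gives
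\[
\kappa\,\Delta_\omega\phi+(n-1)\,\phi=0\quad\mbox{and}\quad\phi^2+\kappa\,|\nabla_\omega\phi|^2=-\,2\,c\,.
\]
Since $0<(n-1)/\kappa\le d-1$, the first equation implies that $\phi(\omega)=a\cdot\omega$ for some $a\in\R^d$. The second one then says that $\kappa\,|a|^2-(\kappa-1)\,(a\cdot\omega)^2=-\,2\,c$ on $\Sph$. As $\kappa>1$ and $d\ge2$, we get $a=0$ and $c=0$. Thus $\p=0$ and $g=e^{n/2-r^2/4}$, which is indeed a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We use the equivalent form~\eqref{WLSn}. By Lemma~\ref{Lem:Existence}, the constant $\mathscr K_\kappa$ is finite and there is an optimal function.

Assume that $\kappa\ge\kFS$ and let $g$ be any optimal function. Then $|g|$ is also optimal, so one of its dilations minimizes $\mathcal J$. By Lemma~\ref{Lem:EL} and Proposition~\ref{Prop:Rigidity}, this dilation is $g_\star$. The function $g/|g|$ then belongs to $\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$ and takes only the values $\pm1$. It is constant because $\R^d\setminus\{0\}$ is connected. Hence $\mathscr K_\kappa=\mathscr K^\star$ and the optimal functions are exactly the dilations of $\pm\,g_\star$. This proves~(ii).

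If $\kappa<\kFS$, then $\mathscr K_\kappa>\mathscr K^\star$ by Lemma~\ref{Lem:Instability}. For a radial function $g$, the norm $\|\D g\|$ does not depend on $\kappa$. By the case $\kappa=\kFS$, such a function satisfies~\eqref{WLSn} with the constant $\mathscr K^\star$, so it cannot be optimal. This proves~(i).
\end{proof}

\end{document}
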